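# Sharp and strict subordination for composition operators on Hardy spaces of Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brevig and Perfekt proved that, among Dirichlet series symbols with values in a Jordan domain, those of maximal norm on $\mathscr H^2$ are exactly the ones that come from inner functions. We prove this for every domain, on every $\mathscr H^p$ where the maximal norm is finite, and for every approximation number. We find the optimal constant in the underlying inequality for all $p\ge1$. In an explicit range, we determine the largest norm at a prescribed distance from innerness, and all extremal symbols. We also extend their affine subordination principle to all $0<p<\infty$, disprove their conjectured value of the maximal norm for a tangent disc, and answer their question on reproducing kernels.

## 1. Introduction

Let $\mathbb C_\theta=\{\operatorname{Re}s>\theta\}$, and let $\mathscr H^\infty$ be the algebra of Dirichlet series that converge to bounded functions on $\mathbb C_0$. Each $h=\sum a_nn^{-s}\in\mathscr H^\infty$ has boundary values
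$$h^*(\chi)=\lim_{\sigma\to0^+}\sum a_n\chi(n)n^{-\sigma}$$
for almost every character $\chi\in\mathbb T^\infty$. Writing $\mathbb E$ for the Haar integral, put $\|h\|_p^p=\mathbb E|h^*|^p$. The space $\mathscr H^p$ is the completion of the Dirichlet polynomials under $\|\cdot\|_p$. We call $h$ *inner* if $|h^*|=1$ almost everywhere, and set
$$\mathscr B=\{g\in\mathscr H^\infty:\ \|g\|_\infty\le1,\ g(+\infty)=0\}.$$

A *symbol* is a Dirichlet series $\varphi$ that converges uniformly on every $\mathbb C_\varepsilon$, $\varepsilon>0$, and maps $\mathbb C_0$ into $\mathbb C_{1/2}$. By Gordon and Hedenmalm [GH], $C_\varphi f=f\circ\varphi$ is then bounded on $\mathscr H^2$. Let $\|C_\varphi\|_p\le\infty$ be the supremum of $\|f\circ\varphi\|_p$ over Dirichlet polynomials with $\|f\|_p=1$. On $\mathscr H^2$, we write $s_n(C_\varphi)$ for the approximation numbers, $\|C_\varphi\|_e$ for the essential norm, and $K_w(s)=\zeta(s+\bar w)$ for the reproducing kernels.

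### Previous results

Let $\Omega\subseteq\mathbb C_{1/2}$ be a Jordan domain on the sphere and $\Theta:\mathbb D\to\Omega$ a Riemann map. Put $\omega=\Theta(0)$ and $\psi(s)=\Theta(2^{-s})$. Let $\varphi$ be a symbol with values in $\Omega$ and $\varphi(+\infty)=\omega$, and put $g=\Theta^{-1}\circ\varphi$. Brevig and Perfekt [BP, §6] proved that, for $0\le\delta\le1$,
$$\|f\circ\varphi\|_2^2\le C_\delta|f(\omega)|^2+(1-C_\delta)\|f\circ\psi\|_2^2,\qquad C_\delta=\frac12\,\frac{1-\delta}{1+\delta}\,\mathbb P(|g^*|<\delta).$$
Their main theorem, an analogue of a theorem of Shapiro [Sh], says that $\|C_\varphi\|_2=\|C_\psi\|_2$ if and only if $g$ is inner. They also proved a strict subordination principle on $\mathscr H^2$ for affine symbols with finitely many primes, under majorization of the coefficients [BP, Theorem 5].

The following is known about the maximal norm itself.

- For $\Omega=\mathbb C_{1/2}$ and $\operatorname{Re}\omega=1/2+\alpha$, Brevig [Br] showed that $\|C_\psi\|_2^2=2/\alpha$ when $\alpha\le\alpha_0\approx1.5$.
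- For $\psi=1/2+\xi+\xi2^{-s}$, one has $1/\xi\le\|C_\psi\|_2^2\le\zeta(1+\xi)$ by [BP] and [MPQ]. The recent asymptotic theory of Fang, Guo, Mishra and Muthukumar [FGMM] gives $\xi\|C_\psi\|_2^2=1+O(\xi)$ for this symbol.
- For $\psi=\omega+r2^{-s}$, put $S_\psi=\sup_w\|C_\psi K_w\|_2/\|K_w\|_2$. Revising a question from [MPQ], [BP, §4] asks whether $\|C_\psi\|_2=S_\psi=S_\psi^*$, where $S^*_\psi\le S_\psi$ is the analogous quantity for the adjoint. It is conjectured there that this holds for small tangent discs, which would give $\|C_\psi\|_2^2=1/\xi$.

For $p\ne2$, non-strict subordination of Littlewood type was used in [BB], and a comparison principle for boundedness and compactness appears in [BK]. By [BB] and the recent solution of the local embedding problem [CFGHSZ], every symbol has $\|C_\varphi\|_p<\infty$ when $p\ge2$. Our proofs do not use this fact. It shows that the finiteness hypotheses below are automatic for $p\geq2$.

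### New results

**Theorem 1.** Let $\Omega\subseteq\mathbb C_{1/2}$ be any domain and $\Theta:\mathbb D\to\Omega$ a universal covering map. Put $\omega=\Theta(0)$ and $\psi(s)=\Theta(2^{-s})$. Let $\varphi$ be a symbol with $\varphi(\mathbb C_0)\subseteq\Omega$ and $\varphi(+\infty)=\omega$. Then $\varphi=\Theta\circ g$ for a unique $g\in\mathscr B$. For $0<p<\infty$, put
$$\kappa=\mathbb E\,\frac{1-|g^*|}{1+|g^*|},\qquad \kappa_p=\min(1,p)\,\kappa .$$

(i) For every Dirichlet polynomial $f$,
$$\|f\circ\varphi\|_p^p\le\kappa_p|f(\omega)|^p+(1-\kappa_p)\|f\circ\psi\|_p^p.\tag{1}$$

(ii) The weight is optimal for every $p\ge1$ and every value of $\kappa\in(0,1)$. More precisely, if $\Omega$ is a disc centred at $\omega$, there is a $\varphi$ with that value of $\kappa$ for which (1) fails with any larger weight.

(iii) If $\|C_\psi\|_p<\infty$, the following are equivalent:

- (a) $g$ is inner;
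- (b) $\|f\circ\varphi\|_p=\|f\circ\psi\|_p$ for all Dirichlet polynomials $f$;
- (c) $\|C_\varphi\|_p=\|C_\psi\|_p$;
- (d) $s_n(C_\varphi)=s_n(C_\psi)$ for at least one $n\ge1$.

The main theorem of [BP] is the equivalence of (a)–(c) for $p=2$ and Jordan domains. Even in that case (1) is stronger than their inequality, since $\kappa\ge2C_\delta$ for every $\delta$. Note also that $\kappa\ge(1-\|g\|_2^2)/4$.

For the half-plane, (1) gives an exact stability theorem for the operator norm.

**Theorem 2.** Let $\varphi$ be a symbol, $\omega=\varphi(+\infty)$ and $\alpha=\operatorname{Re}\omega-1/2$. Define $\kappa$ as above from $g=(\omega-\varphi)/(\varphi+\bar\omega-1)$. If $\alpha+2\kappa<1$, then
$$\|C_\varphi\|_2^2\le\frac2\alpha(1-\kappa).$$
Equality holds if and only if $g^*\in\mathbb T\cup(-1,0]$ almost everywhere. Such symbols exist for every pair $\alpha>0$, $\kappa\ge0$ in this range.

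Thus the extremal symbols are those whose boundary values lie on the line $\operatorname{Re}s=1/2$ or on the ray $\omega+[0,\infty)$.

Next, let $\varphi_{\mathbf c}(s)=\omega+\sum_{j\ge1}c_jp_j^{-s}$, where $p_j$ is the $j$th prime.

**Theorem 3.** Let $\omega\in\mathbb C_{1/2}$. Let $\mathbf b,\mathbf c$ be non-increasing sequences of non-negative numbers such that
$$\sum_{j\le k}b_j\le\sum_{j\le k}c_j\le\operatorname{Re}\omega-\tfrac12\qquad(k\ge1).$$
Then $\|f\circ\varphi_{\mathbf b}\|_p\le\|f\circ\varphi_{\mathbf c}\|_p$ for all $0<p<\infty$ and all Dirichlet polynomials $f$. If $\mathbf b\ne\mathbf c$, then $\|C_{\varphi_{\mathbf b}}\|_p<\|C_{\varphi_{\mathbf c}}\|_p$ whenever the latter is finite, and $s_n(C_{\varphi_{\mathbf b}})<s_n(C_{\varphi_{\mathbf c}})$ for every $n$.

The question and the conjecture in [BP, §4] both have negative answers, for all values of the parameters.

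**Theorem 4.** Let $\psi(s)=\omega+r2^{-s}$ with $0<r\le\operatorname{Re}\omega-1/2$.

(i) If $r=\operatorname{Re}\omega-1/2=\xi$, then $\|C_\psi\|_2^2>\|C_\psi\|_e^2=1/\xi$. Moreover, with $\gamma$ denoting Euler's constant,
$$\xi\|C_\psi\|_2^2=1+\bigl(1+O(\sqrt\xi)\bigr)\,e^{-1/(\gamma\xi)}\qquad(\xi\to0^+).$$

(ii) In all cases, $S_\psi<\|C_\psi\|_2$.

Section 8 shows that the corresponding rigidity statement fails for symbols of positive characteristic. We do not claim that $\kappa_p$ is optimal for $p<1$, or that the range in Theorem 2 is maximal.

## 2. Preliminaries

We use the following standard facts. See [HLS], [Ba] and [QQ] for the first three.

- **(F1)** (Bohr) A somewhere convergent Dirichlet series with a bounded analytic extension to $\mathbb C_\theta$ converges uniformly on each $\mathbb C_{\theta+\varepsilon}$.
- **(F2)** The map $h\mapsto h^*$ is multiplicative on $\mathscr H^\infty$. Moreover, $\mathbb Eh^*=h(+\infty)$ and $|h(+\infty)|\le\|h\|_p$.
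- **(F3)** Evaluation at $w\in\mathbb C_{1/2}$ has norm $\zeta(2\operatorname{Re}w)^{1/p}$ on $\mathscr H^p$.
- **(F4)** For analytic $F$, the mean $M_F(z,t)=\int_{\mathbb T}|F(z+tw)|^p\,dm(w)$ is continuous and non-decreasing in $t$. It is strictly increasing unless $F$ is constant.

Here $m$ is normalized arc length. For functions on $\mathbb D$, $\|\cdot\|_p$ is the usual Hardy space norm, and $P[\cdot]$ denotes the Poisson integral.

**Lemma 5.** If $g\in\mathscr B$ and $F$ is analytic on $\mathbb D$, then $F\circ g$ is a Dirichlet series converging uniformly on each $\mathbb C_\varepsilon$. In Theorem 1, there is a unique $g\in\mathscr B$ with $\varphi=\Theta\circ g$.

*Proof.* Substituting a Dirichlet series without constant term into a convergent power series gives a Dirichlet series that converges absolutely far to the right.

If $g\in\mathscr B$, then $2^sg(s)$ is bounded on $\mathbb C_0$. By Phragmén–Lindelöf, $|g(s)|\le2^{-\operatorname{Re}s}$. Hence $F\circ g$ is bounded on each $\mathbb C_\varepsilon$, and (F1) applies.

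Let $\Lambda$ be the local inverse of $\Theta$ with $\Lambda(\omega)=0$. Far to the right, $g$ must equal the Dirichlet series $\Lambda\circ\varphi$. Since $\mathbb C_0$ is simply connected, $\Lambda\circ\varphi$ extends to a lift $g:\mathbb C_0\to\mathbb D$ of $\varphi$. By (F1), $g\in\mathscr B$. ∎

**Lemma 6.** An entire function of exponential type that vanishes at $\log n$ for all $n\geq1$ is zero. Dirichlet polynomials are dense in the disc algebra of any closed disc.

*Proof.* By Jensen's formula, a non-zero entire function of exponential type has $O(R)$ zeros in $|x|\le R$. This gives the first claim. If a measure $\nu$ on the disc annihilates every $n^{-s}$, it follows that $\int e^{-xs}d\nu(s)$ vanishes identically. Thus $\nu$ annihilates all polynomials, and the Hahn–Banach theorem gives the second claim. ∎

## 3. The sharp inequality

For $F\in H^\infty(\mathbb D)$, define
$$V_F(z)=P[|F|^p](z)-|F(z)|^p\ge0.$$
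Although $V_F$ is only superharmonic, it satisfies the lower Harnack inequality. The argument for $p\ge1$ is related to Dragomir's comparison of Jensen gaps [D].

**Lemma 7.** For $z\in\mathbb D$,
$$V_F(z)\ge\min(1,p)\,\frac{1-|z|}{1+|z|}\,V_F(0).$$

*Proof.* Let $p\ge1$ and fix $z$. By convexity there is a real affine function $\ell$ on $\mathbb C$ with $\ell(w)\le|w|^p$ for all $w$, and with equality at $w=F(z)$. The function
$$H=P[|F|^p]-\ell\circ F=P[|F|^p-\ell\circ F]$$
is harmonic and non-negative. It satisfies $H(z)=V_F(z)$ and $H(0)\ge V_F(0)$. Harnack's inequality for $H$ gives the claim.

Let $p<1$ and $F\not\equiv0$. Write $F=BO$, where $B$ is a Blaschke product and $O$ is bounded and zero-free. Let $\widetilde V$ be the function $V$ associated with $BO^p$ and the exponent $1$. With $D=P[|O|^p]-|O|^p\ge0$, we have
$$V_F=D+(1-|B|^p)|O|^p,\qquad \widetilde V=D+(1-|B|)|O|^p.$$
Since $p(1-x)\le1-x^p\le1-x$ on $[0,1]$, we get $p\widetilde V\le V_F\le\widetilde V$. Now apply the first case to $\widetilde V$. ∎

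**Lemma 8.** Let $g\in\mathscr B$, and let $\mu$ be the distribution of $g^*$ on $\overline{\mathbb D}$. For $F\in H^\infty(\mathbb D)$,
$$\|F\|_p^p-\|F\circ g\|_p^p=\int_{\mathbb D}V_F\,d\mu.\tag{2}$$

*Proof.* By (F2), $\int z^n\,d\mu=0$ for $n\ge1$. Hence $\int_{\overline{\mathbb D}}P[u]\,d\mu=\int u\,dm$ for trigonometric polynomials $u$, and therefore for all $u\in C(\mathbb T)$. Taking $u=|F|^p$ proves (2) for polynomials $F$.

For general $F$, let $F_n$ be its Fejér means and put $q=\max(p,2)$. The polynomial case gives
$$\|(F_n-F_k)\circ g\|_q\le\|F_n-F_k\|_q\to0.$$
So $(F_n\circ g)^*$ converges in $L^q$. The limit is $(F\circ g)^*$, because $F_n\circ g$ converges in $\mathscr H^2$ and tends pointwise to $F\circ g$. Finally, $V_{F_n}\to V_F$ pointwise and boundedly on $\mathbb D$, so (2) passes to the limit. ∎

**Proof of Theorem 1(i).** Take $F=f\circ\Theta$. Then $\|F\|_p=\|f\circ\psi\|_p$ and $F\circ g=f\circ\varphi$. Lemmas 7 and 8 give
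$$\|f\circ\psi\|_p^p-\|f\circ\varphi\|_p^p\ge\kappa_pV_F(0)=\kappa_p\bigl(\|f\circ\psi\|_p^p-|f(\omega)|^p\bigr).\qquad∎$$

**Proof of Theorem 1(ii).** For $0<a<1$, define the slit map
$$G=\frac{h-1}{h+1},\qquad h(z)=\sqrt{1-a^2+a^2\Bigl(\frac{1+z}{1-z}\Bigr)^2}.\tag{3}$$
The radicand avoids $(-\infty,1-a^2]$. Thus $\operatorname{Re}h>0$, $G(\mathbb D)\subseteq\mathbb D$ and $G(0)=0$.

On $\mathbb T$ write $(1+z)/(1-z)=it$, so that $dm=dt/(\pi(1+t^2))$, and put $b=\sqrt{1-a^2}/a$. If $|t|\ge b$, then $|G|=1$. If $|t|<b$, then $G\in(-1,0]$ and $(1-|G|)/(1+|G|)=h=a\sqrt{b^2-t^2}$. So for $g(s)=G(2^{-s})$,
$$\kappa=\frac a\pi\int_{-b}^b\frac{\sqrt{b^2-t^2}}{1+t^2}\,dt=a\bigl(\sqrt{1+b^2}-1\bigr)=1-a.$$
Also, $1-G(x)\sim(1-x)/a$ as $x\to1^-$.

Let $\Theta(z)=\omega+rz$ and $\varphi=\Theta\circ g$, and suppose (1) holds with weight $C$. By Lemma 6,
$$\|F\circ G\|_p^p\le C|F(0)|^p+(1-C)\|F\|_p^p$$
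for every $F$ in the disc algebra. Take $F=k^{2/p}$, where $k(z)=\sqrt{1-y^2}/(1-yz)$ and $y=G(x)$, and let $x\to1^-$. Then $\|F\|_p=1$ and $F(0)\to0$. The point evaluation estimate in $H^2(\mathbb D)$ gives
$$\|F\circ G\|_p^p=\|k\circ G\|_2^2\ge(1-x^2)|k(y)|^2=\frac{1-x^2}{1-y^2}\to a.$$
Hence $C\le1-a=\kappa$. ∎

## 4. Rigidity

One lemma gives strictness in both Theorem 1 and Theorem 3. Write $I_\varphi(f)=\|f\circ\varphi\|_p^p$.

**Lemma 9.** Let $\varphi,\psi,\tau$ be symbols with the same value $\omega$ at $+\infty$. Suppose that $\psi$ is non-constant, that $\|C_\psi\|_p<\infty$, and that $\tau(\mathbb C_0)$ is relatively compact in $\mathbb C_{1/2}$. Assume the following for some $0<\eta\le1$.

1. On Dirichlet polynomials, $I_\varphi\le(1-\eta)I_\psi+\eta I_\tau$ and $I_\tau\le I_\psi$.
2. If Dirichlet polynomials $f_k$ converge to $f$ locally uniformly in $\mathbb C_{1/2}$ and $I_\psi(f_k)-I_\tau(f_k)\to0$, then $f$ is constant.

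Then $\|C_\varphi\|_p<\|C_\psi\|_p$. If $p=2$, then $s_n(C_\varphi)<s_n(C_\psi)$ for all $n$.

*Proof.* Put $N=\|C_\psi\|_p$. By (F2) and (F3), $N^p\ge\zeta(2\operatorname{Re}\omega)>1$. For the first claim it suffices to show that $\|C_\tau\|_p<N$.

Otherwise there are Dirichlet polynomials with $\|f_k\|_p=1$ and $I_\tau(f_k)\to N^p$. By (F3) and Montel's theorem, we may assume that $f_k\to f$ locally uniformly. Since $I_\tau(f_k)\le I_\psi(f_k)\le N^p$, hypothesis 2 shows that $f$ is constant. Letting $\sigma\to\infty$ in $|f(\sigma)|^p\le\zeta(2\sigma)$ gives $|f|\le1$. But $f_k\to f$ uniformly on $\tau(\mathbb C_0)$, so $N\le1$. This is a contradiction.

Now let $p=2$. For a positive operator $X$, put
$$\lambda_n(X)=\sup_{\dim E=n}\ \min_{f\in E,\ \|f\|_2=1}\langle Xf,f\rangle.$$
Recall that $s_n(T)^2=\lambda_n(T^*T)$ and $\lambda_n(X)\ge\|X\|_e$. If the last inequality is strict, then $\lambda_1(X),\dots,\lambda_n(X)$ are eigenvalues, counted with multiplicity.

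Put $B=C_\psi^*C_\psi$ and $D=(1-\eta)B+\eta C_\tau^*C_\tau$, so that $C_\varphi^*C_\varphi\le D\le B$. Suppose that $s_n(C_\varphi)^2=s_n(C_\psi)^2=\lambda$. Then $\lambda_n(D)=\lambda$, and $\lambda>0$ because $C_\psi$ is injective. The operator $C_\tau$ is compact, since weakly null sequences tend to zero locally uniformly. Hence
$$\|D\|_e=(1-\eta)\|B\|_e<\lambda.$$

So there is an $n$-dimensional space $E$ spanned by eigenvectors of $D$ with eigenvalues at least $\lambda$. Some unit vector $f\in E$ has $\langle Bf,f\rangle\le\lambda_n(B)=\lambda$, and then
$$\lambda\le\langle Df,f\rangle\le\langle Bf,f\rangle\le\lambda.$$
Thus $f$ is an eigenvector of $D$, and $\|C_\tau f\|_2=\|C_\psi f\|_2$. Hypothesis 2, applied to the partial sums of $f$, shows that $f$ is constant. But $B1=C_\tau^*C_\tau1=K_\omega$, so $D1=K_\omega$ is not constant. This is a contradiction. ∎

**Proof of Theorem 1(iii).** If $g$ is inner, then $\mu(\mathbb D)=0$. So (2) gives (b) for every exponent, and hence (c) and (d). Clearly (b) implies (c).

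If $g$ is not inner, apply Lemma 9 with $\tau\equiv\omega$ and $\eta=\kappa_p>0$. Hypothesis 1 follows from (1) and (F2). For hypothesis 2, note that
$$I_\psi(f_k)-I_\tau(f_k)\ge M_{f_k\circ\Theta}(0,\tfrac12)-M_{f_k\circ\Theta}(0,0).$$
Passing to the limit and using (F4) shows that $f\circ\Theta$ is constant, and hence so is $f$. Therefore (c) fails. The same argument with exponent $2$ shows that (d) fails. ∎

## 5. Proof of Theorem 2

Vertical translations are unitary on $\mathscr H^2$, so we may take $\omega=1/2+\alpha$. Then $\varphi=\Theta\circ g$ with $\Theta(z)=\frac12+\alpha\frac{1-z}{1+z}$. Let $\psi(s)=\Theta(2^{-s})$.

**The upper bound.** We use the Schur test of [Br], keeping the remainder term. For a Dirichlet polynomial $f=\sum a_nn^{-s}$, let $H_f$ be the Poisson extension of $|f(1/2+it)|^2$ to $\mathbb C_{1/2}$. Then $H_f\circ\Theta=P[|f\circ\Theta|^2]$ and $H_f(\omega)=\|f\circ\psi\|_2^2$. Put $\rho_{mn}=\min(m,n)/\max(m,n)$. For $\beta>0$,
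$$H_f(\tfrac12+\beta)=\sum_{m,n}\frac{a_m\bar a_n}{\sqrt{mn}}\rho_{mn}^\beta\le\sum_m|a_m|^2\sum_{n\geq1}\frac{\rho_{mn}^\beta}{n}.$$
For $0<\beta\le1$, the inner sum is at most
$$m^{-\beta}\Bigl(1+\int_1^mx^{\beta-1}dx\Bigr)+m^\beta\int_m^\infty x^{-\beta-1}dx=\frac2\beta-\frac{1-\beta}\beta\,m^{-\beta}.$$
Since $\rho_{mn}^\beta$ is non-increasing in $\beta$, it follows that
$$H_f(\tfrac12+\beta)\le\frac{2\|f\|_2^2}{\min(\beta,1)}\qquad(\beta>0).\tag{4}$$

Put $L(f)=\sum|a_m|^2m^{-\alpha}$. By Cauchy–Schwarz,
$$|f(\omega)|^2\le\zeta(1+\alpha)L(f)\le\frac{1+\alpha}\alpha L(f).$$
Hence, for $0\le t\le1$,
$$(1-t)H_f(\omega)+t|f(\omega)|^2\le\frac{2(1-t)}\alpha\|f\|_2^2-\frac{1-\alpha-2t}\alpha L(f).\tag{5}$$
Taking $t=\kappa$ and using (1) proves the upper bound.

**Extremal sequences.** Call a sequence $(f_k)$ of Dirichlet polynomials of norm one *extremal* if $H_{f_k}(\omega)\to2/\alpha$. Such sequences exist, by (4) and the point evaluation bound
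$$\|C_\psi\|_2^2\ge(1-x^2)\zeta(2\Theta(x))\to2/\alpha\qquad(x\to1^-).$$
We claim that every extremal sequence satisfies
$$V_{f_k\circ\Theta}(z)\to\frac2\alpha\Pi(z),\qquad\Pi(z)=\frac{1-|z|^2}{|1-z|^2}\qquad(z\in\mathbb D).\tag{6}$$

By (5) with $t=0$, $L(f_k)\to0$. So $f_k\to0$ weakly, and hence pointwise. Let $U$ be a locally uniform limit of a subsequence of the positive harmonic functions $H_{f_k}\circ\Theta$. Then $U(0)=2/\alpha$. At $x_0=(\alpha-1)/(\alpha+1)<0$ we have $\Theta(x_0)=3/2$, so (4) gives
$$U(x_0)\le2=\frac{1-|x_0|}{1+|x_0|}U(0).$$
The Poisson kernel at $x_0$ has minimum $(1-|x_0|)/(1+|x_0|)$, attained only at $1\in\mathbb T$. So the Herglotz measure of $U$ is a point mass at $1$, and $U=2\Pi/\alpha$. This proves (6).

**Equality.** We have $\Pi(z)\ge(1-|z|)/(1+|z|)$ in $\mathbb D$, with equality exactly on $(-1,0]$.

Suppose that $\mu|_{\mathbb D}$ is carried by $(-1,0]$, and take an extremal sequence. On this interval, $0\le V_{f_k\circ\Theta}\le2/\alpha$ by (4). By (2), (6) and dominated convergence, $\|f_k\circ\varphi\|_2^2\to2(1-\kappa)/\alpha$.

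Conversely, suppose that Dirichlet polynomials of norm one satisfy $\|f_k\circ\varphi\|_2^2\to2(1-\kappa)/\alpha$. By (1) and (5), $L(f_k)\to0$, so $f_k(\omega)\to0$. By (1) and (4), the sequence is extremal. Now (2), (6) and Fatou's lemma give
$$\frac2\alpha\kappa=\lim_k\int_{\mathbb D}V_{f_k\circ\Theta}\,d\mu\ge\frac2\alpha\int_{\mathbb D}\Pi\,d\mu.$$
Hence $\mu|_{\mathbb D}$ is carried by $(-1,0]$.

Extremal symbols are given by $g(s)=G(2^{-s})$ with $a=1-\kappa$ in (3), and by $g(s)=2^{-s}$ when $\kappa=0$. ∎

## 6. Proof of Theorem 3

Fix a Dirichlet polynomial $f$. For non-negative summable $\mathbf c$, put
$$I(\mathbf c)=\mathbb E\Bigl|f\Bigl(\omega+\sum_j c_j\chi_j\Bigr)\Bigr|^p,$$
where $\chi_j=\chi(p_j)$. This function is symmetric and $\ell^1$-continuous. By (F4), it is non-decreasing in each coordinate.

**Transfer between two coordinates.** Suppose that two coordinates of $\mathbf c$ are $x>y\ge0$. Form $\mathbf c'$ by replacing them with $x'\ge y'$, where $x'+y'=x+y$ and $x'<x$. Form $\mathbf d$ by replacing them with $x-y$ and $0$. Put $q=\sqrt{xy/(x'y')}<1$. We claim that
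$$I(\mathbf c')\le qI(\mathbf c)+(1-q)I(\mathbf d),\qquad I(\mathbf d)\le I(\mathbf c).\tag{7}$$

Let $Z$ be $\omega$ plus the contribution of the other coordinates. Let $\theta$ be uniform on $[0,\pi]$ and independent of $Z$, and put
$$R=|x+ye^{i\theta}|=\bigl((x+y)^2-4xy\sin^2(\theta/2)\bigr)^{1/2}.$$
Define $R'$ in the same way from $x',y'$. By rotation invariance,
$$I(\mathbf c)=\mathbb EM_f(Z,R),\qquad I(\mathbf c')=\mathbb EM_f(Z,R'),\qquad I(\mathbf d)=\mathbb EM_f(Z,x-y).$$
The second inequality in (7) follows from $R\ge x-y$. If $y=0$, the first follows from $R'\le x$.

Let $y>0$. For $x-y\le t\le x+y$, put $v=\sqrt{((x+y)^2-t^2)/(4xy)}\in[0,1]$. By convexity of $\arcsin$,
$$\mathbb P(R'>t)=\tfrac2\pi\arcsin(qv)\le q\,\tfrac2\pi\arcsin v=q\,\mathbb P(R>t).$$
Condition on $Z$ and write $M(t)=M_f(Z,t)$. Then
$$\mathbb EM(R')-M(x-y)\le\int_{x-y}^{x+y}\mathbb P(R'>t)\,dM(t)\le q\bigl(\mathbb EM(R)-M(x-y)\bigr).$$
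Averaging over $Z$ proves (7). In particular, transfers do not increase $I$.

**Subordination.** We use two classical facts [MOA, 5.A.9 and 2.B.1]. For finite vectors, the partial sum inequalities give a vector $\mathbf u$ that dominates $\mathbf b$ coordinatewise and is majorized by $\mathbf c$. Such a $\mathbf u$ is obtained from $\mathbf c$ by finitely many transfers and permutations. Apply this to the first $N$ coordinates and let $N\to\infty$. This gives $I(\mathbf b)\le I(\mathbf c)$.

**Strictness.** Let $i$ be the first index with $b_i\ne c_i$, so that $b_i<c_i$. Let $k$ be the last index with $c_k=c_i$. Then $c_k>c_{k+1}$, and the $k$th partial sum inequality is strict.

Form $\mathbf c^t$ by replacing $(c_k,c_{k+1})$ with $(c_k-t,c_{k+1}+t)$. For small $t>0$, the sequence $\mathbf c^{2t}$ is non-increasing and its partial sums dominate those of $\mathbf b$. Apply (7) to the transfer from $\mathbf c^t$ to $\mathbf c^{2t}$:
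$$I(\mathbf b)\le I(\mathbf c^{2t})\le qI(\mathbf c^t)+(1-q)I(\mathbf d),\qquad I(\mathbf d)\le I(\mathbf c^t)\le I(\mathbf c).$$

We apply Lemma 9 with $\varphi=\varphi_{\mathbf b}$, $\psi=\varphi_{\mathbf c^t}$, $\tau=\varphi_{\mathbf d}$ and $\eta=1-q$. Here $y=c_{k+1}+t>0$ and $\sum d_j=\sum c_j-2y$, so $\tau$ has relatively compact range.

It remains to check hypothesis 2. Almost surely $x-y<R<x+y$, so the closed disc of radius $R$ about $Z$ lies in $\mathbb C_{1/2}$. For a limit $f$ as in that hypothesis, Fatou's lemma gives
$$\mathbb E\bigl[M_f(Z,R)-M_f(Z,x-y)\bigr]=0.$$
By (F4), $f$ is constant. ∎

## 7. Proof of Theorem 4

We may take $\omega$ real. Define $T:\mathscr H^2\to H^2(\mathbb D)$ by $Tf(z)=f(\omega-rz)$, so that $T^*T=C_\psi^*C_\psi$. The adjoint $T^*$ maps the Szegő kernel at $z$ to $K_{\omega-rz}$. Hence the matrix of $TT^*$ in the monomial basis has generating function $\zeta(2\omega-rz-rw)$.

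**Part (i).** We separate the pole of $\zeta$, as in [FGMM]. The remainder then acts like a weak attractive potential in two dimensions (compare [Si]).

Let $E(s)=\zeta(1+s)-1/s$. This function is entire, and $E(0)=\gamma$. We have
$$\xi TT^*=A+\xi\mathcal E,$$
where $A$ has generating function $1/(2-z-w)$, and $\mathcal E=(e_{jk})$ has generating function $E(\xi(2-z-w))$.

Fix $X>0$ and let $0<\xi\le X$. Cauchy's estimates on $|z|=|w|=2X/\xi$ give $|e_{jk}|\le C_X(\xi/(2X))^{j+k}$. So $\mathcal E$ is compact and, with constants depending only on $X$,
$$\sum_{j,k}e_{jk}=\gamma,\qquad\sum_{j,k}j|e_{jk}|=O(\xi),\qquad\sum_{j,k}jk|e_{jk}|=O(\xi^2).\tag{8}$$

The Laguerre polynomials $L_j$ form an orthonormal basis of $L^2((0,\infty),e^{-t}dt)$, and $\sum L_j(t)z^j=(1-z)^{-1}e^{-tz/(1-z)}$. It follows that
$$\sum_{j,k}z^jw^k\int_0^\infty L_j(t)L_k(t)e^{-2t}\,dt=\frac1{2-z-w}.$$
So the unitary map $u=\sum u_jz^j\mapsto\hat u=\sum u_jL_j$ turns $A$ into multiplication by $e^{-t}$. Hence $\|A\|_e=1$ and $\|C_\psi\|_e^2=1/\xi$. Put
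$$Q(u)=\|u\|^2-\langle Au,u\rangle=\int_0^\infty(1-e^{-t})|\hat u(t)|^2e^{-t}\,dt.$$

We use the classical identities
$$L_j-L_{j+1}=\frac{tL_j^{(1)}}{j+1},\qquad\int_0^\infty\bigl(L_j^{(1)}\bigr)^2te^{-t}\,dt=j+1.$$
Since $(1-e^{-t})^{-1}\le1+1/t$, Cauchy–Schwarz gives
$$|u_j-u_{j+1}|^2\le Q(u)\int_0^\infty(L_j-L_{j+1})^2\Bigl(1+\frac1t\Bigr)e^{-t}\,dt=\Bigl(2+\frac1{j+1}\Bigr)Q(u).$$
Thus $|u_j-u_0|\le2j\sqrt{Q(u)}$. Write $u_j=u_0+(u_j-u_0)$ in $\langle\mathcal Eu,u\rangle$ and use (8). We obtain
$$\xi\|T^*u\|^2-\|u\|^2=\gamma\xi|u_0|^2-Q(u)+O\Bigl(\xi^2|u_0|\sqrt{Q(u)}+\xi^3Q(u)\Bigr).\tag{9}$$

For $b>0$, put $\varepsilon(b)=1/(e^{1/b}-1)$, so that
$$\int_0^\infty\frac{e^{-t}\,dt}{\varepsilon(b)+1-e^{-t}}=\frac1b.$$
Since $u_0=\int_0^\infty\hat u\,e^{-t}dt$, Cauchy–Schwarz gives
$$b|u_0|^2-Q(u)\le\varepsilon(b)\|u\|^2,\tag{10}$$
with equality for $\hat u=b/(\varepsilon(b)+1-e^{-t})$.

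This last vector has $u_0=1$ and $Q(u)\le b$. Insert it in (9), with $\xi$ fixed, and let $b\to0$. The right side tends to $\gamma\xi>0$. Hence $\xi\|T\|^2>1$ for every $\xi>0$.

For small $\xi$, the error in (9) is at most $\delta(\gamma\xi|u_0|^2+Q(u))$, where $\delta=C\xi^{3/2}<1$ and $C$ is an absolute constant. Take the supremum over unit vectors and use (10) together with its equality case:
$$(1+\delta)\varepsilon(b_-)\le\xi\|T\|^2-1\le(1-\delta)\varepsilon(b_+),\qquad b_\pm=\gamma\xi\,\frac{1\pm\delta}{1\mp\delta}.$$
Since $1/b_\pm=1/(\gamma\xi)+O(\sqrt\xi)$, the asymptotic formula follows.

**Part (ii).** Put $\lambda=\|T\|^2$. Then $\lambda>\|T\|_e^2$, by part (i) in the tangent case and by compactness otherwise. So $\lambda$ is an isolated eigenvalue of $T^*T$ of finite multiplicity.

Suppose that $S_\psi=\|T\|$. Since
$$T(n^{-s})=n^{-\omega}\sum_{j\geq0}\frac{(r\log n)^j}{j!}z^j,$$
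the matrix of $T$ has non-negative entries. Replacing $w$ by $\operatorname{Re}w$ therefore does not decrease $\|TK_w\|/\|K_w\|$. So there is a maximizing sequence $K_{\sigma_k}/\|K_{\sigma_k}\|$ with real $\sigma_k\to\sigma\in[1/2,\infty]$. By the spectral gap, a subsequence converges in norm to a unit eigenvector for $\lambda$.

If $\sigma=1/2$, the sequence is weakly null, which is impossible. If $\sigma=\infty$, the limit is $1$, which is not an eigenvector because $T^*T1=K_\omega$. Hence $1/2<\sigma<\infty$ and $T^*TK_\sigma=\lambda K_\sigma$.

Write $TK_\sigma(z)=\zeta(\omega+\sigma-rz)=\sum\beta_jz^j$. The $\beta_j$ are real and bounded. Pairing the eigenvalue equation with $n^{-s}$ gives
$$\sum_{j\ge0}\beta_j\frac{(rx)^j}{j!}=\lambda e^{(\omega-\sigma)x}\qquad(x=\log n,\ n\ge1).$$
By Lemma 6 this holds for all $x$. Thus $\beta_j=\lambda((\omega-\sigma)/r)^j$, so $\zeta$ is a rational function. This contradiction proves (ii). ∎

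## 8. Positive characteristic

Shapiro [Sh] also proved that a self-map of $\mathbb D$ fixing $0$ is inner exactly when its composition operator has norm one on the functions vanishing at $0$. As noted in [BP, §6], the Dirichlet series analogue would concern maps $c_0s+\varphi_0(s)$ with $c_0\ge1$. That analogue is false. The construction is in the spirit of [SS].

**Proposition 10.** For every $0<\varepsilon<1$ there is $g\in\mathscr H^\infty$ with $|g|<1$, and with $|g^*|=1/2$ on a set of measure greater than $1-\varepsilon$, that has the following property. For $\varphi(s)=s+(1-g(s))/(1+g(s))$, the operator $C_\varphi$ has norm one on $\{f\in\mathscr H^2:f(+\infty)=0\}$.

*Proof.* The curve $\theta_t=(2^{-it},3^{-it})$, $t\in\mathbb R$, is a null set in $\mathbb T^2$. Choose a compact set $K$ that is disjoint from it and has measure greater than $1-\varepsilon$.

By Rudin [R, Theorems 2.4.2 and 3.5.3], every bounded positive lower semicontinuous function on $\mathbb T^2$ is almost everywhere the modulus of a function in $H^\infty(\mathbb D^2)$. Choose $G$ with $|G^*|=1-\frac12\mathbf 1_K$. Put $g(s)=G(2^{-s},3^{-s})$ and $\Phi=(1-G)/(1+G)$.

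Let $\nu_w$ be harmonic measure for $\mathbb C_0$ at $w$, in the boundary variable $t$. It is a point mass when $\operatorname{Re}w=0$. For $u\in C(\mathbb T^2)$, put
$$Su(\chi)=\int_{\mathbb R}u(\chi\theta_t)\,d\nu_{\Phi^*(\chi)}(t).$$
If $u=\chi_1^j\chi_2^k$ with $j,k\in\mathbb Z$ and $q=2^j3^k>1$, then $Su=u\,q^{-\Phi^*}$. This has mean zero, because $q^{-\Phi}\in H^\infty(\mathbb D^2)$ and one of $j,k$ is positive. By conjugation and density, $\mathbb ESu=\mathbb Eu$ for all $u$.

Let $f(s)=F(2^{-s},3^{-s})$ with $F$ a polynomial. The same formula shows that $(C_\varphi f)^*=SF$. Almost everywhere off $K$, the measure $\nu_{\Phi^*}$ is a point mass, so $S|F|^2=|SF|^2$. On $K$, Harnack's inequality gives $\nu_{\Phi^*}\le3\nu_1$. Therefore
$$0\le\|f\|_2^2-\|C_\varphi f\|_2^2=\mathbb E\bigl(S|F|^2-|SF|^2\bigr)\le\mathbb E\bigl(|F|^2W\bigr),$$
where
$$W(\chi)=3\int_{\mathbb R}\mathbf 1_K(\chi\theta_{-t})\,d\nu_1(t)\le3.$$

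Since $K$ is closed and misses the curve, dominated convergence gives $W(\chi)\to0$ as $\chi\to(1,1)$. Let $F_n$ be $\chi_1(1+\chi_1)^n(1+\chi_2)^n$, normalized in $L^2$. The densities $|F_n|^2$ concentrate at $(1,1)$, so $\mathbb E(|F_n|^2W)\to0$. The corresponding Dirichlet polynomials vanish at $+\infty$, which proves the claim. ∎
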